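\documentclass{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Gzero{G_0}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Inf{Inf}
\DeclareMathOperator\Kzero{K_0}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Spec{Spec}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
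\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}

\title{Finite permutation resolutions over regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Balmer and Gallauer proved that every representation of a finite group~$G$ over a field has a finite resolution by summands of permutation modules. Over other regular rings this was known only after adding a complement. We determine exactly which modules have such a resolution over~$\ZZ$, and over every Dedekind domain. Over~$\ZZ$ the only obstruction is a parity condition on quaternionic subquotients of~$G$, and it first occurs for~$Q_8\times C_3$. In arbitrary dimension we prove a local-to-global principle. It implies that over an unramified regular ring, such as a smooth~$\ZZ$-algebra, $M\oplus M$ has a resolution for every module~$M$, and that~$M$ itself has one if~$G$ has odd order or~$2$ is invertible.
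\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{BG}, Balmer and Gallauer showed that every finite-dimensional representation of a finite group~$G$ over a field has a finite resolution by direct summands of permutation modules. Let us call a module with such a resolution \emph{resolvable}. Their theorem strengthens one of Balmer and Benson~\cite{BB}, who had resolved~$M\oplus N$ for a suitable complement~$N$. The version with a complement is valid over every regular noetherian ring~$R$, by work of Rouquier and of Balmer and Gallauer, see~\cite[theorem~1.4]{BG}. In~\cite[remark~2.15]{BG} the problem is raised of deciding when the complement is unnecessary, that is, when a certain subcategory~$\mathcal{Q}(G;R)$ is all of~$\Db(RG)$. It is solved there for fields, which leaves open the case of integral representations.

We solve this problem for~$R=\ZZ$, one module at a time. By theorem~\ref{theorem:integers}, \emph{a finitely generated~$\ZZ G$-module~$M$ is resolvable if and only if
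\begin{equation}
  \dim\Hom_{\CC H}(\rho,\CC\otimes M)\equiv0\pmod2
\end{equation}
for every subgroup~$H\leq G$ and every irreducible representation~$\rho$ of~$H$ whose image is the product of a cyclic group of odd order and a generalized quaternion group.} In particular the theorem of Balmer and Gallauer is true over~$\ZZ$ for groups of odd order and for~$p$-groups, but it fails for a lattice of rank four over~$Q_8\times C_3$. Theorem~\ref{theorem:dedekind} gives the corresponding criterion over an arbitrary Dedekind domain.

In higher dimension resolvability is no longer a property of the character. Nevertheless we prove in theorem~\ref{theorem:unramified} that \emph{if~$R$ is regular and~$R/pR$ is regular for all primes~$p$ dividing~$|G|$, then~$M\oplus M$ is always resolvable, and so is~$M$ when~$2\in R^\times$ or the Sylow~$2$-subgroups of~$G$ are abelian.} Example~\ref{example:ramified} shows that this can fail, for every multiple of~$M$, once a fibre of~$\Spec R\to\Spec\ZZ$ has a single singular point. We do not obtain an explicit criterion for individual modules over a general regular ring of dimension at least two.

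As in~\cite{BG}, Thomason's theorem on dense subcategories places the obstruction in a quotient~$\Omega(G;R)$ of~$\Gzero(RG)$. The tool which makes this group accessible is an exact sequence
\begin{equation}
  0\to\Omega(G;R)\to\bigoplus_{p\mid|G|}\Omega(G;\widehat{R}_p),
\end{equation}
valid for every regular ring, where~$\widehat{R}_p$ is the~$p$-adic completion. We analyse the terms on the right through the reduction to cyclotomic algebras which goes back to Brauer, Witt~\cite{Witt} and Roquette~\cite{Roquette}. The closest earlier work on this local question is that of Dress~\cite{Dress} and McHugh~\cite{McHugh}. They studied the span of the characters of trivial source modules over a sufficiently large~$p$-adic field, and the exceptional role of quaternion groups at~$p=2$ is already visible there. We have to allow coefficient rings of any dimension, and we cannot adjoin roots of unity, so we give independent proofs.

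Section~\ref{section:preliminaries} recalls what we need from~\cite{BG} and introduces~$\Omega(G;R)$. The group-theoretic reduction is carried out in section~\ref{section:reduction}. It is used in positive characteristic in section~\ref{section:local-global} to establish the exact sequence above, and over~$p$-adic fields in section~\ref{section:unramified} to treat unramified rings. The criterion over Dedekind domains is proved in section~\ref{section:dedekind}, and section~\ref{section:examples} deals with integral group rings and examples.

\section{Preliminaries on permutation resolutions}
\label{section:preliminaries}
\begin{convention}
  Groups are finite and modules are finitely generated. A \emph{regular ring} is a commutative noetherian ring whose local rings are regular, the zero ring included. Every module over it has finite projective dimension. The letter~$R$ always denotes a regular ring. Generalized quaternion groups include~$Q_8$.
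\end{convention}

\subsection{Dense subcategories}
A \emph{permutation module} is a finite direct sum of modules~$R[G/H]$. Following~\cite{BG}, a direct summand of a permutation module is called a \emph{$\natural$-permutation module}. This class contains the projective modules. It is preserved by restriction, induction, inflation, extension of scalars, and by taking the invariants of a normal subgroup.

\begin{definition}
  An~$RG$-module~$M$ is \emph{resolvable} if there is an exact sequence
  \begin{equation}
    0\to P_r\to\dots\to P_0\to M\to0
  \end{equation}
  in which all~$P_i$ are~$\natural$-permutation modules.
\end{definition}

Let~$\mathcal{Q}(G;R)\subseteq\Db(RG)$ consist of the complexes which, for every~$m\geq0$, receive a quasi-isomorphism from a bounded complex of~$\natural$-permutation modules that is projective in homological degrees~$\leq m$. Define~$\mathcal{P}(G;R)\subseteq\mathcal{Q}(G;R)$ in the same way, using permutation modules and free modules.

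\begin{theorem}[Balmer--Gallauer, Rouquier]
  \label{theorem:BG}
  Both~$\mathcal{P}(G;R)$ and~$\mathcal{Q}(G;R)$ are strictly full triangulated subcategories of~$\Db(RG)$, and they are dense: every object of~$\Db(RG)$ is a direct summand of an object of~$\mathcal{P}(G;R)$. A module in~$\mathcal{Q}(G;R)$ is resolvable, and a module in~$\mathcal{P}(G;R)$ has a finite resolution by permutation modules.
\end{theorem}
This combines corollary~2.5, proposition~2.9 and theorem~1.4 of~\cite{BG} with the description of the essential image in~\cite[\S4]{BG}.

\begin{theorem}[{Thomason~\cite[theorem~2.1]{Thomason}}]
  \label{theorem:thomason}
  Let~$\mathcal{A}$ be a strictly full dense triangulated subcategory of an essentially small triangulated category~$\mathcal{T}$. An object of~$\mathcal{T}$ lies in~$\mathcal{A}$ if and only if its class lies in the image of~$\Kzero(\mathcal{A})\to\Kzero(\mathcal{T})$.
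\end{theorem}

\subsection{The obstruction group}
\begin{definition}
  Let~$I(G;R)\subseteq\Gzero(RG)$ be the subgroup generated by the classes of~$\natural$-permutation modules. The \emph{obstruction group} is
  \begin{equation}
    \Omega(G;R)=\Gzero(RG)/I(G;R).
  \end{equation}
\end{definition}

To justify the name we must know that~$\natural$-permutation modules belong to~$\mathcal{Q}(G;R)$. For the trivial module over a~$p$-group this is~\cite[\S3]{BG}. A standard construction from equivariant topology gives it for all groups.

\begin{lemma}
  \label{lemma:trivial}
  For every~$m\geq0$, the trivial~$\ZZ G$-module has a finite resolution~$F_\bullet\to\ZZ$ by permutation modules with~$F_i$ free for~$i\leq m$.
\end{lemma}
\begin{proof}
  Let~$V=(\CC G)^{m+1}$ and~$d=\dim_{\mathbb{R}}V$. Choose a~$G$-invariant convex polytope~$D\subset V$ of dimension~$d$ and subdivide it barycentrically. The vertices of a simplex are the barycentres of a flag of faces. Ordering them by dimension orients all simplices~$G$-invariantly, and shows that the stabilizer of a simplex fixes it pointwise.

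  Hence the simplicial cochain groups~$F_i=C^{d-i}(D,\partial D;\ZZ)$ are permutation modules. The homology of~$F_\bullet$ is~$\ZZ$ in degree zero, with trivial action because~$G$ preserves the complex orientation. The fixed space of an element~$g\neq1$ has codimension greater than~$m$, so~$G$ acts freely on the simplices of codimension at most~$m$.
\end{proof}

\begin{proposition}
  \label{proposition:obstruction}
  An~$RG$-module~$M$ is resolvable if and only if its class in~$\Omega(G;R)$ vanishes, and~$\mathcal{Q}(G;R)=\Db(RG)$ if and only if~$\Omega(G;R)=0$. Likewise, $M$ has a finite resolution by permutation modules if and only if~$[M]\in\Gzero(RG)$ is an integral combination of the classes~$[R[G/H]]$.
\end{proposition}
\begin{proof}
  Let~$P$ be a~$\natural$-permutation module. The resolution in lemma~\ref{lemma:trivial} splits over~$\ZZ$, so~$F_\bullet\otimes_\ZZ P$ is a resolution of~$P$ by~$\natural$-permutation modules. For~$i\leq m$ the module~$F_i\otimes_\ZZ P$ is induced from a projective~$R$-module, and is therefore projective. Thus~$P\in\mathcal{Q}(G;R)$, and the image of~$\Kzero(\mathcal{Q}(G;R))$ in~$\Kzero(\Db(RG))=\Gzero(RG)$ is exactly~$I(G;R)$.

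  The class of a resolvable module clearly lies in~$I(G;R)$. The converse and the assertion about~$\mathcal{Q}(G;R)$ now follow from theorems~\ref{theorem:BG} and~\ref{theorem:thomason}. The argument for permutation modules and~$\mathcal{P}(G;R)$ is the same.
\end{proof}

\section{A reduction to cyclotomic algebras}
\label{section:reduction}
In this section~$F$ is a field of any characteristic. We put the classical reduction of Brauer, Witt and Roquette in a form that allows coefficients in an~$F$-algebra. For a simple~$FG$-module~$V$ we write~$B_V$ for the image of~$FG$ in~$\End_F(V)$.

\begin{definition}
  A \emph{basic pair}~$(H,V)$ consists of a supersolvable group~$H$ and a faithful simple~$FH$-module~$V$ whose restriction to every abelian normal subgroup is isotypic.
\end{definition}

\begin{lemma}
  \label{lemma:reduction}
  Let~$T$ be a commutative noetherian~$F$-algebra.
  \begin{enumerate}
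    \item The group~$\Gzero(TG)$ is generated by the classes of the modules~$\Ind_H^G\Inf_{H/N}^HX$, where~$N\trianglelefteq H\leq G$, the pair~$(H/N,V)$ is basic, and~$X$ is a module over~$T\otimes_FB_V$.
    \item If~$G$ is supersolvable, then every simple~$FG$-module~$V$ has the form~$\Ind_H^G\Inf_{H/N}^HV'$, with~$(H/N,V')$ basic and~$\End_{FG}(V)\cong\End_{FH}(V')$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Solomon's induction theorem~\cite[theorem~8.10]{Isaacs} gives an equality of characters
  \begin{equation}
    \label{equation:solomon}
    1=\sum_Ha_H\Ind_H^G1,\qquad a_H\in\ZZ,
  \end{equation}
  in which each~$H$ has a cyclic normal subgroup of prime power index, and is therefore supersolvable. It holds in~$\Gzero(FG)$ too, by the decomposition map if~$F$ has positive characteristic. As~$\Gzero(TG)$ is a module over~$\Gzero(FG)$, every class~$x$ equals~$\sum_Ha_H\Ind_H^G\Res_H^Gx$. So in both parts we may assume that~$G$ is supersolvable, and we argue by induction on~$|G|$.

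  Filtering by powers of the radical of~$FG$, we see that~$\Gzero(TG)$ is generated by modules~$X$ over the rings~$T\otimes_FB_V$, with~$V$ simple. If~$V$ is not faithful, then~$V$ and~$X$ are inflated from a smaller group. If~$(G,V)$ is basic there is nothing to prove.

  In the remaining case, the restriction of~$V$ to some abelian normal subgroup~$A$ has several isotypic components. By Clifford's theorem they are permuted transitively, and the stabilizer~$H<G$ of a component~$V_1$ acts irreducibly on it. Thus~$V=\Ind_H^GV_1$. Endomorphisms of~$V$ preserve~$V_1$, so~$\End_{FG}(V)\cong\End_{FH}(V_1)$. The projector~$e_1$ onto~$V_1$ lies in the image of~$FA$ in~$B_V$, and its conjugates are orthogonal idempotents with sum~$1$. Hence~$X=\Ind_H^G(e_1X)$, and the induction hypothesis applies to~$H$.
\end{proof}

\begin{definition}
  A \emph{cyclotomic triple}~$(H,A,e)$ over~$F$ consists of a group~$H$, a cyclic normal subgroup~$A$ of order invertible in~$F$, and an~$H$-invariant primitive idempotent~$e\in FA$. We require that~$A$ embeds in the multiplicative group of the field~$E=FAe$, and that conjugation embeds~$\Delta=H/A$ in~$\Gal(E/F)$.
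\end{definition}

For such a triple~$\Delta$ is abelian. If~$u_\delta\in H$ are coset representatives, then
\begin{equation}
  B=FHe=\bigoplus_{\delta\in\Delta}Eu_\delta
\end{equation}
is a crossed product for the Galois extension~$E/E^\Delta$. In particular~$B$ is simple, separable over~$F$, and a direct factor of~$FH$.

\begin{lemma}
  \label{lemma:basic}
  Let~$(H,V)$ be a basic pair. Then every abelian normal subgroup of~$H$ is cyclic, and~$B_V=FHe$ for a cyclotomic triple~$(H,A,e)$.
\end{lemma}
\begin{proof}
  Let~$A$ be abelian and normal. As~$V$ is semisimple and isotypic over~$A$, the image~$E$ of~$FA$ in~$B_V$ is a field. As~$V$ is faithful, $A$ embeds in~$E^\times$. So~$A$ is cyclic of order invertible in~$F$, and~$E=FAe$ for the unique primitive idempotent~$e$ which does not annihilate~$V$. This idempotent is~$H$-invariant.

  Now take~$A$ maximal. Then~$C_H(A)=A$: otherwise supersolvability provides a nontrivial cyclic normal subgroup of~$H/A$ inside~$C_H(A)/A$, whose preimage is abelian. So~$(H,A,e)$ is a cyclotomic triple, and the surjection from the simple algebra~$FHe$ onto~$B_V$ is an isomorphism.
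\end{proof}

\section{A local-to-global principle}
\label{section:local-global}
We first show that modules supported on finitely many closed fibres of~$\Spec R\to\Spec\ZZ$ are unobstructed. When~$R$ is a field of positive characteristic, this is the main theorem of~\cite{BG}.

\begin{proposition}
  \label{proposition:torsion}
  Every~$RG$-module which is annihilated by a positive integer is resolvable.
\end{proposition}
\begin{proof}
  By proposition~\ref{proposition:obstruction} and d\'evissage, it suffices to show that the image of~$\Gzero((R/\ell R)G)$ lies in~$I(G;R)$ for each prime~$\ell$. Apply lemmas~\ref{lemma:reduction} and~\ref{lemma:basic} with~$F=\FF_\ell$ and~$T=R/\ell R$. We are reduced to proving that~$[X]\in I(H;R)$ if~$X$ is a module over~$T\otimes_FB$, where~$B$ is a separable direct factor of~$FH$.

  By separability~$X$ is a direct summand of~$B\otimes_FX$. The latter is a direct summand of~$FH\otimes_FX=RH\otimes_RX$, with~$H$ acting on the first factor. Since~$X$ has finite projective dimension over~$R$, it follows that~$X$ has finite projective dimension over~$RH$.
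\end{proof}

\begin{corollary}
  \label{corollary:localization}
  For every~$n\geq1$, the group~$\Omega(G;R)$ is the quotient of~$\Gzero(R[1/n]G)$ by the image of~$I(G;R)$.
\end{corollary}
\begin{proof}
  Combine proposition~\ref{proposition:torsion} with the localization sequence
  \begin{equation}
    \Gzero((R/nR)G)\to\Gzero(RG)\to\Gzero(R[1/n]G)\to0.
  \end{equation}
\end{proof}

\begin{lemma}
  \label{lemma:descent}
  Let~$R\to R'$ be faithfully flat. An~$RG$-module~$N$ is a~$\natural$-permutation module if~$R'\otimes_RN$ is one.
\end{lemma}
\begin{proof}
  Put~$\Pi=\bigoplus_{H\leq G}R[G/H]$. Then~$N$ is a summand of a power of~$\Pi$ if and only if the composition map
  \begin{equation}
    \Hom_{RG}(\Pi,N)\otimes_R\Hom_{RG}(N,\Pi)\to\End_{RG}(N)
  \end{equation}
  is surjective. This map is compatible with flat base change, because~$N$ and~$\Pi$ are finitely presented.
\end{proof}

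The~$p$-adic completion~$\widehat{R}_p$ is regular and flat over~$R$, so extension of scalars induces a homomorphism of obstruction groups.

\begin{theorem}
  \label{theorem:local-global}
  For every regular ring~$R$, the map
  \begin{equation}
    \Omega(G;R)\to\bigoplus_{p\mid|G|}\Omega(G;\widehat{R}_p)
  \end{equation}
  is injective. In particular, $M$ is resolvable if and only if~$\widehat{R}_p\otimes_RM$ is resolvable for all primes~$p$ dividing~$|G|$.
\end{theorem}
\begin{proof}
  Put~$n=|G|$, and let~$\widehat{R}=\prod_{p\mid n}\widehat{R}_p$ be the~$n$-adic completion. By Maschke's argument all modules over~$R[1/n]G$ and~$\widehat{R}[1/n]G$ have finite projective dimension, so~$\Kzero=\Gzero$ for these rings.

  Let~$x\in\Gzero(RG)$ have image~$[L]-[L']$ in~$\Gzero(\widehat{R}G)$, with~$L$ and~$L'$ both~$\natural$-permutation modules. We must show that~$x\in I(G;R)$, and for this we are free to add classes of permutation modules to~$x$. After adding a complement to both~$L$ and~$L'$, the module~$L'$ is a permutation module, so we may assume that~$L'=0$. Adding a free module to~$x$ and~$L$, we may also assume that the image of~$x$ in~$\Kzero(R[1/n]G)$ is the class of a projective module~$U$. The projective~$\widehat{R}[1/n]G$-modules~$\widehat{R}\otimes_RU$ and~$L[1/n]$ have the same class. After adding one more free module to~$x$, $U$ and~$L$, they are isomorphic.

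  Formal gluing~\cite[tag~05ES]{Stacks} says that the category of all~$R$-modules is the fibre product of those of~$R[1/n]$-modules and~$\widehat{R}$-modules over that of~$\widehat{R}[1/n]$-modules. We therefore obtain an~$R$-module~$N$ with an action of~$G$ such that
  \begin{equation}
    N[1/n]\cong U\qquad\text{and}\qquad\widehat{R}\otimes_RN\cong L.
  \end{equation}
  The map~$R\to R[1/n]\times\widehat{R}$ is faithfully flat. So~$N$ is finitely generated, and it is a~$\natural$-permutation module by lemma~\ref{lemma:descent}. Finally~$x-[N]$ vanishes in~$\Gzero(R[1/n]G)$, and hence lies in~$I(G;R)$ by corollary~\ref{corollary:localization}.
\end{proof}

\section{The case of unramified coefficients}
\label{section:unramified}
\begin{convention}
  \label{convention:local}
  Let~$F$ be a finite unramified extension of~$\QQ_p$, with ring of integers~$W$. Let~$S$ be a~$p$-adically complete regular ring which is a flat~$W$-algebra, and assume that~$S/pS$ is regular. We write~$T=S[1/p]$, and~$\overline{I}(G;S)$ for the image of~$I(G;S)$ in~$\Gzero(TG)$. By corollary~\ref{corollary:localization},
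  \begin{equation}
    \Omega(G;S)=\Gzero(TG)/\overline{I}(G;S).
  \end{equation}
\end{convention}

Given a cyclotomic triple~$(H,A,e)$ over~$F$, we write~$A=A_p\times A'$, where~$A_p$ has order~$p^a$ and~$A'$ has order prime to~$p$. The field~$F'=F(A')$ is the maximal unramified subextension of~$E/F$. So the inertia subgroup~$\Delta_0\leq\Delta$ consists of the elements which centralize~$A'$, and it embeds in~$\Aut(A_p)=(\ZZ/p^a)^\times$. We call the triple \emph{tame} if~$p\nmid|\Delta_0|$ and \emph{wild} otherwise.

\subsection{Tame triples}
The first half of the next proof extends the fact that a tamely ramified crossed product order is hereditary~\cite{Williamson}.

\begin{proposition}
  \label{proposition:tame}
  Let~$(H,A,e)$ be a tame cyclotomic triple and~$B=FHe$. Then the class of every module over~$T\otimes_FB$ lies in~$\overline{I}(H;S)$.
\end{proposition}
\begin{proof}
  Since~$F$ is unramified, $WA$ maps onto the ring of integers~$\OO_E$. The image of~$WH$ in~$B$ is thus~$\Gamma=\bigoplus_\delta\OO_Eu_\delta$. Put~$\OO_S=S\otimes_W\OO_E$ and~$\Gamma_S=S\otimes_W\Gamma$.

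  A uniformizer of~$E$ is a nonzerodivisor in the Jacobson radical of~$\OO_S$, and the quotient by it is finite \'etale over~$S/pS$. Hence~$\OO_S$ is regular. By tameness there is~$c\in\OO_E$ with~$\sum_{\delta}\delta(c)=1$. For a~$\Gamma_S$-module~$X$, the formula
  \begin{equation}
    x\mapsto\sum_{\delta\in\Delta}u_\delta c\otimes u_\delta^{-1}x
  \end{equation}
  does not depend on the representatives~$u_\delta$. It defines an~$SH$-linear section of the multiplication map~$\Gamma_S\otimes_{\OO_S}X\to X$. As~$\Gamma_S$ is free over~$\OO_S$, it follows that~$X$ has finite projective dimension over~$\Gamma_S$. Every module over~$T\otimes_FB=\Gamma_S[1/p]$ is the localization of such an~$X$. It remains to show that~$[Q[1/p]]\in\overline{I}(H;S)$ for every projective~$\Gamma_S$-module~$Q$.

  Let~$e'\in WA'$ be the idempotent with~$WA'e'=\OO_{F'}$. It is central in~$WH$. If~$A_p=1$, then~$\Gamma_S=SHe'$ and~$Q$ is projective over~$SH$. Otherwise let~$Z\leq A_p$ be the subgroup of order~$p$, and let~$\nu=\sum_{z\in Z}z$, a central element of~$WH$. It is the value of the~$p^a$-th cyclotomic polynomial at a generator of~$A_p$, and this polynomial is irreducible over~$F'$. Hence
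  \begin{equation}
    \OO_E=\OO_{F'}[A_p]/(\nu)\qquad\text{and}\qquad\Gamma_S=SHe'/(\nu).
  \end{equation}
  Since~$\nu^2=p\nu$, the finite~$S$-algebra~$SHe'$ is~$\nu$-adically complete. Lifting idempotents, we find a projective~$SHe'$-module~$\widetilde{Q}$ with~$Q\cong\widetilde{Q}/\nu\widetilde{Q}$. The idempotent~$\nu/p$ gives a decomposition
  \begin{equation}
    \widetilde{Q}[1/p]\cong Q[1/p]\oplus\widetilde{Q}^Z[1/p],
  \end{equation}
  and both~$\widetilde{Q}$ and~$\widetilde{Q}^Z$ are~$\natural$-permutation modules.
\end{proof}

\subsection{Wild triples}
\begin{lemma}
  \label{lemma:wild}
  Let~$(H,A,e)$ be a wild cyclotomic triple, and suppose that every abelian normal subgroup of~$H$ is cyclic. Then~$p=2$, $a\geq2$ and~$|\Delta_0|=2$. Moreover:
  \begin{enumerate}
    \item the preimage of~$\Delta_0$ in~$H$ is~$H_0=A'\times D$, where~$D$ is dihedral, semidihedral or generalized quaternion and contains~$A_2$ with index two;
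    \item the centralizer~$H^+$ of an element~$i\in A$ of order four has index two, and~$(H^+,A,e)$ is a cyclotomic triple with trivial inertia.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use the classification of nonabelian~$p$-groups with a cyclic subgroup of index~$p$, see~\cite[\S5.4]{Gorenstein}. Suppose that~$\Delta_0$ contains~$1+p^{a-1}$, where~$a\geq2$ if~$p$ is odd and~$a\geq3$ if~$p=2$. The subgroup generated by this element has a normal preimage in~$H$, because~$\Delta$ is abelian. That preimage is the product of~$A'$ and the modular group of order~$p^{a+1}$. Its elements of order dividing~$p$ form a characteristic subgroup isomorphic to~$C_p\times C_p$, contrary to the hypothesis.

  For odd~$p$, every subgroup of~$(\ZZ/p^a)^\times$ of order divisible by~$p$ contains~$1+p^{a-1}$. So~$p=2$ and~$a\geq2$. The classes congruent to~$1$ modulo~$4$ form a cyclic group which is trivial or has~$1+2^{a-1}$ as its only involution. Hence~$\Delta_0$ meets it trivially. It follows that~$\Delta_0$ has order two and is generated by~$-1$, or by~$-1+2^{a-1}$ with~$a\geq3$. This gives the first assertion. The generator inverts~$i$, which gives the second.
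\end{proof}

\begin{proposition}
  \label{proposition:local}
  For~$S$ as in convention~\ref{convention:local}, the group~$\Omega(G;S)$ is annihilated by~$2$. It vanishes if~$p$ is odd or the Sylow~$2$-subgroups of~$G$ are abelian.
\end{proposition}
\begin{proof}
  By lemmas~\ref{lemma:reduction} and~\ref{lemma:basic}, it is enough to consider a module~$X$ over~$T\otimes_FFHe$, where~$H$ is a subquotient of~$G$ and the triple~$(H,A,e)$ comes from a basic pair. If the triple is tame, then~$[X]\in\overline{I}(H;S)$ by proposition~\ref{proposition:tame}.

  If it is wild, lemma~\ref{lemma:wild} shows that~$p=2$ and that~$G$ has nonabelian Sylow~$2$-subgroups. Let~$\varepsilon$ be the nontrivial character of~$H/H^+$. As~$i^2=-1$ in~$E$, multiplication by~$i$ is an isomorphism~$X\cong X\otimes\varepsilon$. Therefore
  \begin{equation}
    \Ind_{H^+}^H\Res_{H^+}^HX\cong X\oplus(X\otimes\varepsilon)\cong X\oplus X,
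  \end{equation}
  and proposition~\ref{proposition:tame} for~$(H^+,A,e)$ gives~$2[X]\in\overline{I}(H;S)$.
\end{proof}

\subsection{Resolutions in arbitrary dimension}
The hypothesis of the following theorem holds for smooth~$\ZZ$-algebras, for unramified regular local rings, and for regular rings containing a field.

\begin{theorem}
  \label{theorem:unramified}
  Let~$R$ be a regular ring such that~$R/pR$ is regular for every prime~$p$ dividing~$|G|$. Then~$M\oplus M$ is resolvable for every~$RG$-module~$M$. If moreover~$2$ is zero or invertible in~$R$, or the Sylow~$2$-subgroups of~$G$ are abelian, then every~$RG$-module is resolvable and~$\mathcal{Q}(G;R)=\Db(RG)$.
\end{theorem}
\begin{proof}
  A regular ring is a finite product of domains, so we may assume that~$R$ is a domain. In positive characteristic~$\Omega(G;R)=0$ by proposition~\ref{proposition:torsion}. In characteristic zero, each~$S=\widehat{R}_p$ with~$p\mid|G|$ satisfies convention~\ref{convention:local} for~$W=\ZZ_p$, and it is zero if~$p$ is invertible. The result follows from theorem~\ref{theorem:local-global} and propositions~\ref{proposition:local} and~\ref{proposition:obstruction}.
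\end{proof}

\section{Resolutions over Dedekind domains}
\label{section:dedekind}
In dimension one we can identify the remaining obstruction at~$2$, and we can also allow arbitrary ramification.

\subsection{The parity condition}
\begin{definition}
  An irreducible representation of a group over an algebraically closed field of characteristic zero is a \emph{test representation} if its image is isomorphic to~$C\times Q$, with~$C$ cyclic of odd order and~$Q$ generalized quaternion. For a field~$K$ of characteristic zero, a~$KG$-module~$U$ is \emph{even} if every test representation of every subgroup of~$G$ occurs in~$\overline{K}\otimes_KU$ with even multiplicity.
\end{definition}
Evenness does not change under field extensions, and it is inherited by restrictions to subgroups.

\begin{lemma}
  \label{lemma:necessary}
  Let~$\OO$ be a complete discrete valuation ring of mixed characteristic~$(0,2)$. If~$L$ is a~$\natural$-permutation~$\OO G$-module, then~$L[1/2]$ is even.
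\end{lemma}
\begin{proof}
  After restricting to a subgroup and taking the invariants of the kernel of the test representation, we may assume that~$G=C\times Q$ and that the representation is~$\lambda\otimes\psi$. Here~$\lambda$ is a linear character of~$C$, and~$\psi$ is a faithful irreducible representation of~$Q$, which is symplectic. Enlarge~$\OO$ so that it contains the values of~$\lambda$.

  The~$\lambda$-eigenspace of~$L$ is a direct summand, hence a~$\natural$-permutation~$\OO Q$-module. The ring~$\OO Q$ is local, so transitive permutation modules are indecomposable. By the Krull--Schmidt theorem the eigenspace is a permutation module. Its character is that of a real representation, and therefore contains~$\psi$ with even multiplicity.
\end{proof}

For the converse we return to convention~\ref{convention:local}, with~$p=2$ and~$S=W$. We need one observation about a cyclotomic triple with trivial inertia. The cocycle defining~$B$ takes values in~$\OO_E^\times$, and~$\mathrm{H}^2(\Delta,\OO_E^\times)=0$ because units are norms in an unramified extension of local fields. So~$B$ is split, which means that it has a module of dimension one over~$E$.

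\begin{lemma}
  \label{lemma:exceptional}
  Let~$p=2$, and let~$(H,V)$ be a basic pair over~$F$ with cyclotomic triple~$(H,A,e)$. If~$[V]\notin\overline{I}(H;W)$, then the triple is wild, $\dim_EV=1$, and the group~$D$ of lemma~\ref{lemma:wild} is generalized quaternion.
\end{lemma}
\begin{proof}
  The triple is wild by proposition~\ref{proposition:tame}. The algebra~$FH^+e$ has a module of~$E$-dimension one, whose class lies in~$\overline{I}(H^+;W)$. Inducing it gives a~$B$-module of~$E$-dimension two with class in~$\overline{I}(H;W)$. This module is a multiple of~$V$ and is not isomorphic to~$V$, so~$\dim_EV=1$.

  Suppose that~$D$ is dihedral or semidihedral. Choose a generator~$\zeta$ of~$A_2$ and an involution~$t\in D\setminus A_2$. The~$A$-conjugates of~$t$ are the elements~$\zeta^{2j}t$. We claim that these are all its~$H$-conjugates. As~$D$ and~$A_2$ are normal in~$H$, every conjugate of~$t$ is an involution in~$D\setminus A_2$. In the semidihedral case there are no other such involutions. In the dihedral case we must show that~$t$ and~$\zeta t$ are not conjugate.

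  Identify~$V$ with~$E$, and let~$v$ be the normalized valuation of~$E$. Each~$h\in H$ acts semilinearly, so it shifts~$v$ by a constant. This constant is zero since~$h$ has finite order. An involution in~$D\setminus A_2$ is semilinear for the ramified quadratic extension~$E/E^{\Delta_0}$, and its fixed space is a line over~$E^{\Delta_0}$. The valuations of the nonzero fixed vectors thus have a well-defined parity, which depends only on the~$H$-conjugacy class of the involution. If~$tx=x$, then
  \begin{equation}
    \zeta t\bigl((1+\zeta)x\bigr)=\zeta(1+\zeta^{-1})x=(1+\zeta)x.
  \end{equation}
  Since~$F$ is unramified and~$a\geq2$, we have~$v(1+\zeta)=1$. So~$t$ and~$\zeta t$ have different parities, and the claim follows.

  Consequently~$H=AJ$ for~$J=C_H(t)$. The intersection~$A_1=A\cap J$ is~$A'\times\langle z\rangle$, where~$z$ is the involution in~$A_2$. Let~$e_1\in FA_1$ be the idempotent belonging to the embedding~$A_1\subset(F')^\times$, under which~$z=-1$. The quotient of~$J/\langle t\rangle$ by~$A_1$ is~$\Delta/\Delta_0$, which acts faithfully on~$F'$. Thus~$(J/\langle t\rangle,A_1,e_1)$ is a cyclotomic triple with trivial inertia. It has a module~$V_1$ of~$F'$-dimension one, and after inflation~$[V_1]\in\overline{I}(J;W)$ by proposition~\ref{proposition:tame}. Mackey's formula gives
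  \begin{equation}
    \Res_A^H\Ind_J^HV_1\cong\Ind_{A_1}^AV_1\cong F'[A_2]/(1+z)\cong E.
  \end{equation}
  So~$\Ind_J^HV_1$ is a~$B$-module of~$E$-dimension one, and it is isomorphic to~$V$. This contradicts~$[V]\notin\overline{I}(H;W)$.
\end{proof}

\begin{proposition}
  \label{proposition:sufficient}
  If~$p=2$, the class of every even~$FG$-module~$U$ lies in~$\overline{I}(G;W)$.
\end{proposition}
\begin{proof}
  By~\eqref{equation:solomon} we may assume that~$G$ is supersolvable. Let~$V$ be a simple module, occurring in~$U$ with multiplicity~$m$. It suffices to show that~$m[V]\in\overline{I}(G;W)$. Write~$V=\Ind_H^G\Inf_{H/N}^HV'$ as in lemma~\ref{lemma:reduction}. By Frobenius reciprocity and the equality of the endomorphism algebras, $m$ is also the multiplicity of~$V'$ in~$U^N$.

  If~$[V']\in\overline{I}(H/N;W)$ we are done. Otherwise we apply lemma~\ref{lemma:exceptional} to~$(H/N,V')$, and use its notation. Let~$\lambda\colon A\to\overline{F}^\times$ be given by an~$F$-embedding of~$E$. Then~$\rho=\Ind_A^{H_0}\lambda$ is a faithful irreducible representation of~$H_0=A'\times D$. It inflates to a test representation of the preimage of~$H_0$ in~$H$. Its multiplicity in~$\overline{F}\otimes_FU$ is that of~$\lambda$ in~$\overline{F}\otimes_FU^N$, which equals
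  \begin{equation}
    \dim_E(eU^N)=m\dim_EV'=m.
  \end{equation}
  Hence~$m$ is even, and~$m[V]\in\overline{I}(G;W)$ by proposition~\ref{proposition:local}.
\end{proof}

\subsection{The criterion}
\begin{lemma}
  \label{lemma:definition}
  Let~$\OO$ be a complete discrete valuation ring of mixed characteristic~$(0,p)$. There is a finite unramified extension~$W\subseteq\OO$ of~$\ZZ_p$ such that every~$\natural$-permutation~$\OO G$-module is extended from a~$\natural$-permutation~$WG$-module.
\end{lemma}
\begin{proof}
  Let~$\Lambda$ be the endomorphism ring of~$\bigoplus_{H\leq G}\ZZ_p[G/H]$. The~$\natural$-permutation~$\OO G$-modules correspond to projective modules over~$\OO\otimes_{\ZZ_p}\Lambda$, compatibly with extension of scalars. The semisimple quotient of~$\Lambda$ is a product of matrix algebras over subfields of some finite field~$\FF_q$.

  Let~$k$ be the residue field of~$\OO$ and~$k_0=\{x\in k: x^q=x\}$. By Hensel's lemma~$\OO$ contains the unramified extension~$W$ of~$\ZZ_p$ with residue field~$k_0$. The fields~$k$ and~$\FF_q$ are linearly disjoint over~$k_0$. Hence~$k\otimes_{k_0}-$ gives a bijection from the simple modules of~$W\otimes\Lambda$ to those of~$\OO\otimes\Lambda$. Both rings are semiperfect, so~$\OO\otimes_W-$ gives a bijection on indecomposable projective modules.
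\end{proof}

A Dedekind domain of positive characteristic is covered by proposition~\ref{proposition:torsion}: all modules are resolvable. In characteristic zero the answer is as follows.

\begin{theorem}
  \label{theorem:dedekind}
  Let~$R$ be a Dedekind domain whose fraction field~$K$ has characteristic zero. An~$RG$-module~$M$ is resolvable if and only if both of the following conditions hold.
  \begin{enumerate}
    \item For every maximal ideal~$\mathfrak{p}$ whose residue characteristic~$p$ divides~$|G|$, the representation~$\widehat{K}_\mathfrak{p}\otimes_RM$ is defined over a finite unramified extension of~$\QQ_p$ contained in the completion~$\widehat{K}_\mathfrak{p}$.
    \item Either~$2\in R^\times$, or~$K\otimes_RM$ is even.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We have~$\widehat{R}_p=\prod_{\mathfrak{p}\mid p}\widehat{R}_\mathfrak{p}$, and evenness is vacuous if~$|G|$ is odd. So by theorem~\ref{theorem:local-global} we may assume that~$R$ is a complete discrete valuation ring whose residue characteristic~$p$ divides~$|G|$.

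  Suppose that~$M$ is resolvable. By lemma~\ref{lemma:definition}, the class of~$K\otimes_RM$ is extended from~$\Gzero(FG)$ for a finite unramified extension~$F\subseteq K$ of~$\QQ_p$. Distinct simple~$FG$-modules have no common constituent over~$K$, so the class in~$\Gzero(FG)$ is that of an actual module. This is the first condition. The second follows from lemma~\ref{lemma:necessary}.

  Conversely, suppose that~$K\otimes_RM\cong K\otimes_FU$ for such a field~$F$, with~$U$ even if~$p=2$. Then~$[U]\in\overline{I}(G;W)$, by proposition~\ref{proposition:local} for odd~$p$ and by proposition~\ref{proposition:sufficient} for~$p=2$. Extending scalars shows that~$[K\otimes_RM]$ lies in the image of~$I(G;R)$. By corollary~\ref{corollary:localization} and proposition~\ref{proposition:obstruction}, $M$ is resolvable.
\end{proof}

\section{Applications and examples}
\label{section:examples}
\subsection{Integral group rings}
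\begin{theorem}
  \label{theorem:integers}
  A finitely generated~$\ZZ G$-module~$M$ has a finite resolution by summands of permutation modules if and only if~$\QQ\otimes M$ is even. This holds for all~$M$ if~$G$ has no subquotient isomorphic to~$Q_8\times C_q$ with~$q$ an odd prime.
\end{theorem}
\begin{proof}
  The first condition of theorem~\ref{theorem:dedekind} is automatic for~$R=\ZZ$. A test representation with~$C=1$ is symplectic, so it has even multiplicity in every rational representation. If~$C\neq1$, then~$C\times Q$ contains a subgroup~$C_q\times Q_8$.
\end{proof}

The smallest group not covered by the last assertion does carry an obstruction. It is the group which Serre used to show that a rational representation need not be a virtual permutation representation~\cite[\S13.1]{Serre}.

\begin{example}
  \label{example:rank-four}
  Let~$G=Q_8\times C_3$, let~$\omega$ be a primitive cube root of unity, and put~$M=\ZZ[\omega]^2$. Let a generator of~$C_3$ act by~$\omega$, and the standard generators of~$Q_8$ by
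  \begin{equation}
    \begin{pmatrix}0&1\\-1&0\end{pmatrix}
    \qquad\text{and}\qquad
    \begin{pmatrix}\omega&\omega^2\\\omega^2&-\omega\end{pmatrix}.
  \end{equation}
  These matrices anticommute and have square~$-1$. The representation~$\CC\otimes_\ZZ M$ is the sum of the two faithful irreducible representations of~$G$, each occurring once. So the lattice~$M$ of rank four is not resolvable, although~$M\oplus M$ is. The two faithful representations are Galois conjugate, and hence~$\Omega(G;\ZZ)\cong\ZZ/2$.
\end{example}

\begin{corollary}
  Let~$R$ be a regular domain such that~$R/pR$ is regular for all primes~$p$. Then all~$RG$-modules are resolvable for all finite groups~$G$ if and only if~$2$ is zero or invertible in~$R$.
\end{corollary}
\begin{proof}
  One direction is theorem~\ref{theorem:unramified}. If~$2$ is neither zero nor invertible, it lies in a prime~$\mathfrak{p}$ of height one, and~$R$ has characteristic zero. For the lattice of example~\ref{example:rank-four}, the module~$R_\mathfrak{p}\otimes M$ is not resolvable by theorem~\ref{theorem:dedekind}. Hence neither is~$R\otimes M$.
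\end{proof}

For some groups it is not necessary to pass to direct summands at all.

\begin{corollary}
  Every module over the integral group ring of a symmetric group~$G$ has a finite resolution by permutation modules.
\end{corollary}
\begin{proof}
  Swan~\cite{Swan} proved that~$\Gzero(\mathfrak{M})\to\Gzero(\ZZ G)$ is surjective for a maximal order~$\mathfrak{M}\supseteq\ZZ G$. Here~$\mathfrak{M}$ is a product of matrix rings over~$\ZZ$, so~$\Gzero(\mathfrak{M})\cong\Gzero(\QQ G)$ and therefore~$\Gzero(\ZZ G)\cong\Gzero(\QQ G)$. The Young permutation modules generate this group, and proposition~\ref{proposition:obstruction} applies.
\end{proof}

\subsection{Ramified coefficients}
Over~$\ZZ[\zeta_p]$ with~$p$ odd, no multiple of a faithful character of~$C_p$ satisfies the first condition of theorem~\ref{theorem:dedekind}. We end with an obstruction of a different kind, which is a divisor class and cannot be seen in the character.

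\begin{example}
  \label{example:ramified}
  Let~$p$ be an odd prime, let~$\Phi_p$ be the cyclotomic polynomial, and put
  \begin{equation}
    R=\ZZ[x,y,z]/(xy-\Phi_p(z)).
  \end{equation}
  This three-dimensional domain is smooth over~$\ZZ$ away from~$\mathfrak{m}=(p,x,y,z-1)$. It is regular at~$\mathfrak{m}$, because~$R/(x,y)$ is regular of dimension one. Let a generator~$g$ of~$G=C_p$ act on~$M=R/(x)$ as multiplication by~$z$. Then~$M$ is zero at the generic point. We show that~$M^{\oplus m}$ is not resolvable for any~$m\geq1$.

  Let~$\zeta$ be a primitive~$p$-th root of unity, and make the local ring~$R'=R_\mathfrak{m}\otimes_\ZZ\ZZ[\zeta]$ an~$RG$-algebra by~$g\mapsto\zeta$. The quotient~$R'/(1-\zeta)$ is a localization of the domain~$\FF_p[x,y,z]/(xy-(z-1)^{p-1})$, and~$R'[1/p]$ is regular. So~$R'$ is a normal domain in which~$1-\zeta$ is prime.

  The functor~$R'[1/p]\otimes_{RG}-$ is exact. It takes~$\natural$-permutation modules~$P$ to free modules, since~$R'\otimes_{RG}P$ modulo~$p$-power torsion is a summand of a free~$R'$-module. It takes~$M$ to the structure sheaf of the prime divisor~$Y=\mathrm{V}(x,z-\zeta)$, restricted to~$\Spec R'[1/p]$.

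  If~$M^{\oplus m}$ were resolvable, taking determinants would show that~$mY$ is principal on~$\Spec R'[1/p]$. As~$1-\zeta$ is prime, $mY$ would be principal on~$\Spec R'$. But~$Y$ meets the two-dimensional closed subscheme~$\mathrm{V}(y,z-\zeta^2)$ only in the closed point, which contradicts Krull's principal ideal theorem.
\end{example}

\end{document}
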